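# Nelson-Barr solutions of arbitrarily high quality from gaugino condensation at θ = π

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct four-dimensional, non-supersymmetric Nelson-Barr models in which cutoff-suppressed corrections to the strong CP phase are postponed to any desired order. CP is broken at a scale $\Lambda$ by the condensates of hidden $SU(2k)$ theories with one adjoint Weyl fermion, some of them at $\theta'=\pi$. An anomaly-free discrete gauge symmetry allows only the $k$-th power of a condensate to generate quark masses. The CP phase is then maximal, there is no tadpole, and the Higgs is the only elementary scalar. With all operators allowed at the cutoff $M$, the vector-like quarks have mass of order $M(\Lambda/M)^{3k}$, and corrections to $\bar\theta$ start at order $(\Lambda/M)^{6k}$. For a Planckian cutoff, $k=2$ permits $\Lambda\sim10^{17}$ GeV. This is about three orders of magnitude above the bounds quoted for earlier models of this kind, and above the highest temperature attainable after inflation.

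## 1 Introduction

The quark sector of the Standard Model (SM) contains two CP-violating parameters. The CKM phase is of order one, whereas the neutron electric dipole moment [1] requires

$$
\bar\theta=\theta_{\rm QCD}+\arg\det(Y_uY_d)\lesssim10^{-10}. \tag{1.1}
$$

One explanation is an axion [2]. Another is that CP is exact, as it can be in quantum gravity [3], and is broken spontaneously. The Nelson-Barr (NB) mechanism [4, 5] transmits the breaking through vector-like quarks whose mass matrix has a real determinant.

Both explanations have a quality problem, because operators suppressed by the cutoff $M$ regenerate $\bar\theta$. In NB models this puts an upper bound on the scale $\Lambda$ of CP breaking [3, 6]. Cosmology prefers a high scale. The domain walls of a gauged CP are exactly stable [7], so CP should be broken during inflation and never restored [8].

Perez and Shalit [9] addressed the problem by breaking CP in a hidden gauge theory at $\theta'=\pi$. Their chiral-condensate model works in a narrow range of parameters. Their glueball model suffers from a real tadpole that washes out the CKM phase, and they cancel it with a twin sector whose gauge coupling must nearly equal the original one. The vector-like quarks are lighter than 8.4 TeV. Their expression for the mixing mass then implies $\Lambda\lesssim10^{15}$ GeV, even with Planckian mediators.

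Other constructions reach the following scales.

- Chiral gauge symmetries remove the dimension-five operators [8, 10]. Dimension-six operators then give $\Lambda\lesssim10^{-5}M_{\rm Pl}\sim10^{13}$ GeV. The same bound appears in recent work on NB inflation [11].
- The composite models of Vecchi [12] and of Valenti and Vecchi [13] reach $10^{13}$–$10^{14}$ GeV. In [13], the vector-like quarks must lie below a few tens of TeV.
- Csáki, Homiller and Youn [14] enlarge the parameter space of the $\theta'=\pi$ chiral condensate with a hidden flavor symmetry. They quote $\Lambda\lesssim10^{13}$ GeV.

There are also solutions based on approximate global symmetries [15], and on supersymmetry or extra dimensions [16]. We use none of these.

In this paper we give, for every integer $k\ge1$, a model with three properties.

1. The theory has exactly two gauge-inequivalent ground states, and CP exchanges them. The CP-breaking phase is $\pm\pi/2$.
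2. The vector-like quarks have mass $m_D\sim M(\Lambda/M)^{3k}$, and the observed CKM matrix is reproduced.
3. To all orders in $1/M$, and with no flavor structure imposed on the higher-dimensional operators,

$$
\bar\theta=\bar\theta_{\rm irr}+\mathcal O\!\left[\frac1{y_u}\left(\frac{\Lambda}{M}\right)^{6k}\right]. \tag{1.2}
$$

Here $y_u\sim10^{-5}$, and $\bar\theta_{\rm irr}\lesssim10^{-12}$ is the usual contribution of vector-like quark loops. The quality bound becomes $\Lambda\lesssim10^{-2.5/k}M$. The derivation rests on the standard vacuum structure of $\mathcal N=1$ Yang-Mills theory and on effective field theory power counting.

Several ingredients are borrowed. The use of $\theta'=\pi$ and of twin sectors follows [9]. From [13] we take the idea of generating both messenger masses from condensates, and the use of two $\mathbf 5+\bar{\mathbf 5}$ messenger families. Forbidding operators up to a high dimension by a gauge symmetry is familiar from axion models [17], and symmetry-fixed phases go back to [18]. Yokozaki [19] has pointed out that a gaugino condensate at $\theta=\pi$ can be imaginary, as a danger for supersymmetric NB models. What is new is the symmetry that makes such condensates the source of the CKM phase, and the bound (1.2).

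Section 2 describes the low-energy theory and its quality problem. Section 3 presents the models, and Section 4 concludes. The appendices derive the vacuum structure, the power counting and the cancellation of anomalies.

## 2 The Nelson-Barr effective theory and its challenges

We add two vector-like down quarks $D_\alpha,\bar D_\alpha$, with $\alpha=1,2$. In terms of left-handed Weyl fields,

$$
-\mathcal L=Q\,Y_uH\,\bar u+Q\,y\,H^c\bar d+Q\,h\,H^c\bar D+D\,(\xi\,\bar d+\mu\,\bar D)+{\rm h.c.} \tag{2.1}
$$

The NB texture means that $\theta_{\rm QCD}=0$ and $h=0$, that $Y_u$, $y$ and $\mu$ are real, and that only the $2\times3$ matrix $\xi$ is complex. We write $w=\mu^{-1}\xi$ and take $\xi$ and both eigenvalues of $\mu$ to be of order $m_D$. Pair production at the LHC is the main direct constraint [9], and we require $m_D\gtrsim1.5$ TeV.

### 2.1 The CKM phase

The light antiquarks satisfy $\bar D=-w\,\bar d$, so their kinetic matrix is $Z=1+w^\dagger w$. The SM down Yukawa matrix is $Y_d=yZ^{-1/2}$. In the basis where $Y_u$ is diagonal, we must therefore solve

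$$
yZ^{-1}y^T=V\,{\rm diag}(y_d^2,y_s^2,y_b^2)\,V^\dagger \tag{2.2}
$$

for real $y$, where $V$ is the CKM matrix. We give an explicit solution, which is a special case of the parametrization of [20].

Choose the up-quark phases so that the first column of $V$ is real. In a real orthonormal basis that starts with this column, the right side of (2.2) is $y_d^2\oplus(\Omega+\omega\sigma_2)$. Here $\Omega$ is real, symmetric and positive, and

$$
|\omega|=(y_b^2-y_s^2)\frac{J}{|V_{ud}V_{cd}V_{td}|},\qquad \det\Omega=y_s^2y_b^2+\omega^2 ,
$$

with $J$ the Jarlskog invariant. Define $\kappa=|\omega|/\sqrt{\det\Omega}$ and $w_0^2=\kappa/(1-\kappa)$. Take

$$
w=w_0\begin{pmatrix}0&1&\pm i\\0&0&0\end{pmatrix},\qquad y=y_d\oplus\sqrt{1+\kappa}\;\Omega^{1/2}, \tag{2.3}
$$

with the sign equal to that of $\omega$. The lower block of $Z^{-1}$ is $(1\pm\kappa\sigma_2)/(1+\kappa)$. Since $\Omega^{1/2}\sigma_2\Omega^{1/2}=\sqrt{\det\Omega}\,\sigma_2$, Eq. (2.2) holds.

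The values $J\simeq3.1\times10^{-5}$, $|V_{ud}V_{cd}V_{td}|\simeq1.9\times10^{-3}$ and $y_b/y_s\simeq53$ give $\kappa\simeq0.66$ and $\|w\|\simeq2$. The zeros in (2.3) are not needed. Other entries of $w$ can be compensated by changing $y$ and $w_0$, and they allow both messengers to decay.

### 2.2 The strong CP phase

The determinant of the down-type mass matrix is proportional to $\det y\,\det(\mu-\xi y^{-1}h)$. It is real for the NB texture. As in any NB model, we choose the signs of the real couplings so that $\bar\theta=0$ rather than $\pi$. Small departures from the texture give

$$
\Delta\bar\theta=\delta\theta_{\rm QCD}+{\rm Im\,tr}\left[Y_u^{-1}\delta Y_u+y^{-1}\delta y+\mu^{-1}\delta\mu-w\,y^{-1}h\right]. \tag{2.4}
$$

Even with an exact texture, loops within (2.1) generate a phase $\bar\theta_{\rm irr}$, whose non-decoupling part starts at three loops [21]. Its size follows from flavor invariance. In the mass basis, the available hermitian matrices are $Y_uY_u^\dagger$, $Y_dY_d^\dagger$ and $Yf(m_D)Y^\dagger$, where $\|Y\|\lesssim y_b\|w\|$ is the Yukawa coupling of the heavy quarks. A complex trace needs three different hermitian factors. Ignoring any further suppression by mixing angles,

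$$
\bar\theta_{\rm irr}\lesssim\frac{y_t^2y_b^4\|w\|^4}{(16\pi^2)^3}\sim10^{-14}\|w\|^4 . \tag{2.5}
$$

This is harmless for $\|w\|\simeq2$.

### 2.3 The Nelson-Barr quality problem

Some corrections cannot be forbidden. Suppose that $\xi$ comes from a coupling $M\,\Phi_{\alpha i}D_\alpha\bar d_i$, where $\Phi$ is a hidden operator in cutoff units, so that $\langle\Phi\rangle=\xi/M$. If the symmetries do not distinguish the three $\bar d_i$, then $(\Phi^\dagger\Phi)_{ij}$ is invariant. The operators ${\rm Im}(\Phi^\dagger\Phi)_{ij}\,G\tilde G$ and $(\Phi^\dagger\Phi)_{ij}\,QH\bar u$ are then allowed (the first is discussed in [13]). The CKM phase requires ${\rm Im}\,\xi^\dagger\xi\sim m_D^2$. For generic coefficients, the second operator gives

$$
\Delta\bar\theta\sim\frac{m_D^2}{y_uM^2}\quad\Longrightarrow\quad m_D\lesssim3\times10^{-8}M . \tag{2.6}
$$

This naturalness bound constrains $m_D$ rather than $\Lambda$. It leaves room for a high $\Lambda$ if $\Phi$ has a large dimension.

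A large dimension is not sufficient, however. The constituents of $\Phi$ normally form CP-odd invariants of lower dimension. Also, the operator that generates $\mu$ normally acquires a phase at low order. In [13], for instance, $\arg\mu\sim\Lambda^2/M^2$. We need a theory in which nothing exceeds (2.6).

## 3 A Nelson-Barr model from gaugino condensates at θ′ = π

### 3.1 Explicit models

Fix $k\geq1$ and set $N=2k$. There are three hidden sectors, $X=A,B,C$. Each has gauge group $SU(N)_{X+}\times SU(N)_{X-}$, with one adjoint Weyl fermion $\lambda_{X\pm}$ for each factor. The second factor serves to cancel anomalies. The vacuum angles are

$$
\theta_{A\pm}=\theta_{C\pm}=0,\qquad\theta_{B\pm}=\pi . \tag{3.1}
$$

These values respect CP, because the groups are $SU(N)$ and not $SU(N)/\mathbb Z_N$ [22]. All six factors confine at scales of order $\Lambda$. Each sector has a chiral symmetry of order $2N$,

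$$
R_X:\quad\lambda_{X\pm}\to e^{\pm i\pi/N}\lambda_{X\pm}. \tag{3.2}
$$

In the visible sector we complete the messengers with lepton doublets, forming two copies of $\mathbf 5+\bar{\mathbf 5}$. We define two parities:

| Fields | $P_1$ | $P_2$ |
|---|---|---|
| SM | $+$ | $+$ |
| $\mathbf 5_\alpha=(D_\alpha,\bar L'_\alpha)$ | $-$ | $+$ |
| $\bar{\mathbf 5}_\alpha=(\bar D_\alpha,L'_\alpha)$ | $-$ | $-$ |

We gauge the discrete group

$$
\mathcal G=\langle\,R_A^2,\ \ R_AR_BP_1,\ \ R_CP_2\,\rangle , \tag{3.3}
$$

which is anomaly-free (Appendix C). The Lagrangian contains every operator allowed by gauge invariance and CP. Coefficients are real and at most of order one in units of $M$. No global symmetry is imposed, and the Higgs mass is tuned as in the SM. We write $x=\Lambda/M$.

**Selection rule.** Every operator is a product of gauge-invariant factors, at most one from each of $A$, $B$, $C$ and the visible sector. Under $R_X$, the factor from sector $X$ acquires a phase $e^{i\pi n_X/N}$, where $|n_X|$ is at most the number of fermion fields it contains.

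The group $\mathcal G$ contains $R_X^2$ for each $X$, so $n_X$ is a multiple of $N$. Hence $R_X$ acts on the factor as a sign $(-1)^{r_X}$. We call the factor odd if $r_X=1$. Let the visible factor have parities $(-1)^{p_1}$ and $(-1)^{p_2}$. The other two generators require

$$
r_A+r_B=p_1,\qquad r_C=p_2\pmod 2 . \tag{3.4}
$$

An odd factor contains at least $N$ fermions, so **its dimension is at least $3k$**.

### 3.2 CP violation from the hidden condensates

Let $S_X={\rm tr}\,\lambda_{X+}\lambda_{X+}$. Bare messenger masses are forbidden by (3.4). The leading mass operators are

$$
-\mathcal L\supset\frac{a_{\alpha i}S_A^k+b_{\alpha i}S_B^k}{M^{3k-1}}\,D_\alpha\bar d_i+\frac{c_{\alpha\beta}\,S_C^k}{M^{3k-1}}\,D_\alpha\bar D_\beta+{\rm h.c.}, \tag{3.5}
$$

with real $a$, $b$ and $c$. The lepton doublets have analogous terms.

The condensates are $\langle S_X\rangle=\Lambda^3e^{i(\theta_X+2\pi j_X)/N}$, with integer $j_X$. Since $N=2k$,

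$$
\langle S_A^k\rangle=\pm\Lambda^{3k},\qquad\langle S_B^k\rangle=\pm i\Lambda^{3k},\qquad\langle S_C^k\rangle=\pm\Lambda^{3k}. \tag{3.6}
$$

We absorb order-one ratios of the confinement scales into $a$, $b$ and $c$. Other operators of the same dimension have the same phases, as shown below, and only redefine these matrices. Thus

$$
\xi=Mx^{3k}(a\pm ib),\qquad\mu=Mx^{3k}c,\qquad m_D\sim Mx^{3k}. \tag{3.7}
$$

The matrices $a$ and $b$ are independent, so any complex $w$ can be obtained. In particular, (2.3) is realized with order-one coefficients.

The tadpole of [9] has no counterpart here. The operator $D\bar d$ is charged under an exact gauge symmetry that only the condensates break. No contribution to $\xi$ can exceed (3.7).

Appendix A shows that the theory has two ground states up to gauge transformations, and that CP exchanges them. It also establishes the following property. Call an operator that involves two or more sectors a *vertex*, and expand in the vertices. Assign to each term the *class* $r=(r_A,r_B,r_C)$, obtained by adding the $r_X$ of its vertices modulo 2. Then

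$$
\text{a term of the visible effective action is CP-even if } r_B=0 \text{ and CP-odd if } r_B=1. \tag{3.8}
$$

This holds non-perturbatively in the hidden gauge couplings.

### 3.3 Corrections to the strong CP phase

We now integrate out the hidden sectors at the scale $\Lambda$. By (3.4), each visible operator receives contributions from exactly two classes. Let $|r|$ be the number of nonzero entries of $r$. Appendix B shows that, for the operators in the table below, class $r$ contributes

$$
\mathcal O\!\left(M^{4-d}\,x^{3k|r|}\right) \tag{3.9}
$$

to the coefficient of an operator of dimension $d$, up to logarithms. This covers any number of vertices and loops. It includes the shifts of the condensate phases caused by interactions between the sectors. Combining (3.8) and (3.9) gives:

| Operator | $(p_1,p_2)$ | CP-even class | Size | CP-odd class | Size |
|---|---|---|---|---|---|
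| $D\bar d$ | $(1,0)$ | $(1,0,0)$ | $Mx^{3k}$ | $(0,1,0)$ | $Mx^{3k}$ |
| $D\bar D$ | $(0,1)$ | $(0,0,1)$ | $Mx^{3k}$ | $(1,1,1)$ | $Mx^{9k}$ |
| $QH\bar u,\ QH^c\bar d$ | $(0,0)$ | $(0,0,0)$ | $1$ | $(1,1,0)$ | $x^{6k}$ |
| $G\tilde G$ | $(0,0)$ | none | – | $(1,1,0)$ | $x^{6k}$ |
| $QH^c\bar D$ | $(1,1)$ | $(1,0,1)$ | $x^{6k}$ | $(0,1,1)$ | $x^{6k}$ |

The same bounds apply to the kinetic terms. These are hermitian, and normalizing them does not change the phase of the determinant.

The table shows that $\delta\theta_{\rm QCD}$, ${\rm Im}\,\delta Y_u$, ${\rm Im}\,\delta y$, $h$ and $\mu^{-1}{\rm Im}\,\delta\mu$ are all $\mathcal O(x^{6k})$. Visible operators of dimension five and higher contribute through loops at the same order or beyond (Appendix B). The leptonic messengers add CP-odd invariants with at least six charged-lepton Yukawa couplings, which are negligible compared with (2.5). Inserting these results into (2.4) gives

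$$
|\bar\theta-\bar\theta_{\rm irr}|\lesssim\frac{x^{6k}}{y_u}\sim\frac{m_D^2}{y_uM^2}. \tag{3.10}
$$

This is Eq. (1.2). It coincides with the unavoidable contribution (2.6). At a given $m_D$, no further family-universal symmetry could improve the scaling.

**Parameter space.** Take $M=M_{\rm Pl}=2.4\times10^{18}$ GeV. The conditions $m_D\gtrsim1.5$ TeV and $\bar\theta\lesssim10^{-10}$ give, for every $k$,

$$
1.5\ {\rm TeV}\lesssim m_D\lesssim8\times10^{10}\ {\rm GeV}. \tag{3.11}
$$

The corresponding ranges of the CP-breaking scale are:

| $k$ | Hidden gauge factors | Allowed $\Lambda$ (GeV) |
|---|---|---|
| 1 | $SU(2)$ | $2\times10^{13}$ – $8\times10^{15}$ |
| 2 | $SU(4)$ | $7\times10^{15}$ – $1\times10^{17}$ |
| 3 | $SU(6)$ | $5\times10^{16}$ – $4\times10^{17}$ |

As an example, $k=2$ and $\Lambda=7\times10^{16}$ GeV give $m_D\sim2\times10^9$ GeV and $\Delta\bar\theta\sim5\times10^{-14}$.

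The powers of $x$ are derived, but these numbers are order-of-magnitude estimates. They set Wilson coefficients and hidden matrix elements to one, and such factors can grow with $k$. At large $k$, the number of species also lowers the gravitational cutoff.

At one loop, $x^{3k}\sim\exp[-4\pi^2/g^2(M)]$ for every $k$, where $g$ is a hidden gauge coupling. Having $\|w\|$ of order one therefore requires the couplings of the three sectors to agree to several percent at $M$. This holds if they are unified there, since they run identically. We assume this agreement and do not derive it.

**Domain walls.** The upper limit of 0.036 on the tensor-to-scalar ratio [23] implies $H_{\rm inf}\lesssim5\times10^{13}$ GeV and $V_{\rm inf}^{1/4}\lesssim1.4\times10^{16}$ GeV. Even instantaneous reheating gives only

$$
T\le\left(\frac{30\,V_{\rm inf}}{\pi^2g_*}\right)^{1/4}\lesssim6\times10^{15}\ {\rm GeV}. \tag{3.12}
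$$

For $k\ge2$ we can choose $\Lambda^4\gg V_{\rm inf}$. There is then not enough energy to melt the condensates, and CP walls never form after inflation. This assumes that the inflaton does not appreciably lower $\Lambda$, and that our patch lies in a ground state of the hidden sectors.

The lightest fermion of each hidden sector is stable, with a mass $m$ of order $\Lambda$. Its thermal production is suppressed by $e^{-2m/T}$, and we estimate that $m\gtrsim30\,T$ makes its abundance acceptable. This can be met even when (3.12) is saturated, in the upper part of the $k=3$ range.

## 4 Conclusions

We have constructed NB models in which the order of the quality-violating corrections is a free integer, as in axion models with a discrete gauge symmetry. Three features produce this result. The gaugino condensates have quantized phases. Only their $k$-th powers can generate messenger masses. The real mass $\mu$ comes from a separate gapped sector, which feels CP violation only at order $(\Lambda/M)^{6k}$.

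Compared with the $\theta'=\pi$ model of [9], the scalar portal, the soft symmetry breaking and the tadpole cancellation are gone. The upper bound on the vector-like quark mass rises from about $10^4$ GeV to about $10^{11}$ GeV, which is the general limit (2.6). The scale of CP breaking can reach $10^{17}$ GeV, so the solution does not require a low scale of inflation or reheating.

The price is a hidden sector with six gauge factors of similar coupling. The electroweak hierarchy and the choice of $\bar\theta=0$ over $\pi$ remain unexplained.

## A CP breaking at θ = π in the hidden sectors

**Input.** The renormalizable $SU(N)$ theory of one massless adjoint Weyl fermion is $\mathcal N=1$ Yang-Mills theory. Its supersymmetry is accidental here. It has $N$ vacua, distinguished by the condensate [24]

$$
\langle{\rm tr}\,\lambda\lambda\rangle=\Lambda^3e^{i\phi},\qquad\phi=\frac{\theta+2\pi j}{N},\qquad j\in\mathbb Z_N . \tag{A.1}
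$$

Expectation values of chiral operators factorize [25], so $\langle({\rm tr}\,\lambda\lambda)^k\rangle=\langle{\rm tr}\,\lambda\lambda\rangle^k$. We take these vacua to be gapped, as is standard.

**One sector.** By (3.4), the operators that involve only sector $X$ preserve $R_X$. The leading one that distinguishes the $N^2$ vacua is $({\rm tr}\,\lambda_+\lambda_+)({\rm tr}\,\lambda_-\lambda_-)/M^2+{\rm h.c.}$ It gives an energy proportional to $\cos(\phi_++\phi_-)$. For $N=2$ there is a second operator of the same dimension, which only changes the coefficient.

For $\theta=0$ or $\pi$, the sum $\phi_++\phi_-$ runs over the multiples of $2\pi/N$. Because $N$ is even, these include both $0$ and $\pi$. For either sign of the coefficient, the minimum therefore has

$$
\phi_-=-\phi_+\pmod\pi . \tag{A.2}
$$

The phases are discrete, so higher orders in $x$ do not change this choice. Each sector is left with $N$ ground states. They are labelled by $j_X\equiv j_{X+}$ and permuted by $R_X$.

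CP reverses $\phi_\pm$, and $R_X^s$ shifts them by $\pm2\pi s/N$. By (A.2), the ground state $j_X$ is invariant under

$$
R_X^{s_X}\,CP,\qquad s_X=\frac{\theta_X}{\pi}+2j_X . \tag{A.3}
$$

This is an exact symmetry of the isolated sector, including its irrelevant operators. A small symmetric perturbation of a gapped vacuum leaves it unbroken.

**Proof of (3.8).** The ground state of the decoupled sectors is invariant under $R_A^{s_A}R_B^{s_B}R_C^{s_C}\,CP$, which acts on visible fields as ordinary CP. By (3.1), $s_A$ and $s_C$ are even and $s_B$ is odd. Every vertex, added to its conjugate, is CP invariant. The transformation therefore multiplies it by $(-1)^{r_B}$. A term built from several vertices is multiplied by the product of these signs, which is (3.8).

**The ground states.** The group $\mathcal G$ shifts $(j_A,j_B)$ by $(2,0)$ and $(1,1)$, and shifts $j_C$ by 1. It has two orbits, labelled by $j_A-j_B$ modulo 2. CP acts as

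$$
j_A\to-j_A,\qquad j_B\to-1-j_B,\qquad j_C\to-j_C ,
$$

and so exchanges the two orbits. All $N^3$ states are thus related by exact symmetries, and they stay degenerate when the vertices are included. None is invariant under CP combined with an element of $\mathcal G$. Hence CP is spontaneously broken, and there are exactly two inequivalent ground states.

## B Power counting

We use a mass-independent scheme, since power divergences only renormalize operators that are already present. Irrelevant operators within a single sector add positive powers of $x$ and can be ignored. The only scale in the matching is $\Lambda$. A connected term with vertices of dimensions $d_v$ therefore contributes to a visible operator of dimension $d$ an amount of order

$$
\Lambda^{4-d}\,x^{\sum_v(d_v-4)} . \tag{B.1}
$$

Suppose a term has several vertices, but no hidden sector appears in more than one. All its hidden factors are then replaced by expectation values. It is a diagram of the low-energy theory and is not part of the matching.

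We need three facts about dimensions. Every factor is bosonic, because $n_X$ is even.

- **(F1)** A hidden factor has dimension at least 3, and at least $3k$ if it is odd. The only even factors of dimension 3 are vector currents. An even scalar therefore has dimension at least 4.
- **(F2)** A visible factor has dimension at least 2, and at least 3 if it is odd under $P_1$ or $P_2$. The only scalar of dimension below 4 that is even under both is $|H|^2$.
- **(F3)** Every vertex has $d_v\ge6$. At dimension 5, an even hidden current would have to be contracted with $|H|^2$ or with the hypercharge field strength, which is impossible.

**Proof of (3.9).** The cases needed are $d=4$ with $|r|\le2$, and $d=3$ with $|r|\le3$. For each sector with $r_X=1$, some vertex contains an odd $X$ factor. Mark one such factor. If $r_A=r_B=1$ and there is a vertex of class $(1,1,0)$, call one such vertex $v_0$ and place both the $A$ and $B$ marks on it.

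Let $m_v$ be the number of marks on the vertex $v$, and define

$$
e_v=d_v-4-3k\,m_v .
$$

By (B.1), it suffices to prove

$$
\sum_ve_v\ge d-4 . \tag{B.2}
$$

An unmarked vertex has $e_v\ge2$ by (F3). If the term has only one vertex, its visible factor has dimension $d$, and (B.2) follows from (F1). For several vertices there are two cases.

*Case 1: there is no $v_0$.* Every marked vertex contains an unmarked factor of dimension at least 3, which we call its companion. If the vertex is not of class $(1,1,0)$, the companion is the visible factor, which is odd by (3.4). If it is of class $(1,1,0)$, it carries only one mark, and the companion is the other odd factor. In both cases $e_v\ge-1$.

There is also a hidden factor that is neither marked nor a companion. If all companions are visible, this is because some hidden sector appears twice. Otherwise exactly one companion is hidden. It is odd and belongs to a sector with $r_X=0$, so that sector has a second odd factor.

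This extra factor either lies in an unmarked vertex, or raises the $e_v$ of a marked vertex by at least 3. Hence $\sum_v e_v\ge2-|r|$, which implies (B.2).

*Case 2: $v_0$ exists.* Then either $r=(1,1,0)$ and $d=4$, or $r=(1,1,1)$ and $d=3$. Give each vertex a baseline for $e_v$. It is $-4$ for $v_0$, $-1$ for the vertex with the $C$ mark if there is one, and $0$ for the rest. Every $e_v$ is at least its baseline, and the baselines add up to $d-8$. We must find four more units.

Call a vertex a *bridge* if it contains a factor from $A$ or $B$ and also a factor from $C$ or the visible sector. There is at least one bridge, because the term is connected and its external legs are visible. By (F1)–(F3), every bridge exceeds its baseline by at least 2. Two bridges therefore prove (B.2).

If there is only one bridge, no momentum flows through it. Its $AB$ part is replaced by an expectation value, so that part and the remainder are both Lorentz scalars. The whole term has $r_A=r_B$, and so does every vertex other than the bridge. The $AB$ part of the bridge therefore has $r_A=r_B$ too, and its dimension is at least 4 by (F1).

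The remainder is invariant under $\mathcal G$. By (F1) and (F2), it has dimension at least 4 unless it is $|H|^2$. That exception gives zero: the attached $AB$ subdiagram has $r_B=1$, and by (3.8) it cannot generate the CP-even operator $|H|^2$.

Both parts thus have dimension at least 4. The bridge then exceeds its baseline by at least 4, whether it is $v_0$, the vertex with the $C$ mark, or an unmarked vertex. This proves (B.2).

Graviton exchange does not alter the result. Each graviton line costs at least $x^2$, like an unmarked vertex. A graviton that is the only bridge couples to the vacuum energy, which is CP-even, so it drops out in the same way as $|H|^2$.

**Irrelevant visible operators.** These feed into $\bar\theta$ through loops at the scale $m_D$, with a factor $m_D^{d-4}$.

For $d\ge6$, a bare operator or a single vertex gives a coefficient of at most $M^{4-d}$. Several vertices give at most $\Lambda^{4-d}x^4$, by (F3). In both cases the effect is $\mathcal O(m_D^2/M^2)$.

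For $d=5$, an operator either violates lepton number or is odd under $P_1$ or $P_2$. In the first case its coefficient is at most $1/M$, and it must be inserted twice. In the second case it requires a vertex with $d_v-4\ge3k-1$, and any further vertex adds at least 2. Its coefficient is then $\mathcal O(x^{3k}/M)$. Both effects are again $\mathcal O(m_D^2/M^2)=\mathcal O(x^{6k})$.

## C Anomaly cancellation

The group $\mathcal G$ is contained in the group generated by the three $R_X$ and by $P_1$ and $P_2$. We check the discrete anomaly conditions [26] for this larger group. No fermion belongs to two sectors, so each sector can be treated separately.

An $SU(N)_{X\pm}$ instanton has $2N$ adjoint zero modes, so $R_X$ changes the measure by $e^{\pm2\pi i}=1$. The fermions $\lambda_{X+}$ and $\lambda_{X-}$ have opposite charges and equal multiplicities. The cubic and gravitational anomalies cancel between them.

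For the visible sector, embed $P_1$ and $P_2$ in $U(1)_1\times U(1)_2$ with charges

$$
\mathbf 5_1:(1,0),\qquad\bar{\mathbf 5}_1:(1,1),\qquad\mathbf 5_2:(-1,0),\qquad\bar{\mathbf 5}_2:(-1,-1).
$$

Anomalies that are linear or cubic in these charges cancel between the two families. Those that are quadratic are proportional to the trace of a SM generator over a complete $SU(5)$ multiplet, and vanish. The messengers are vector-like under the SM group and add an even number of weak doublets. Thus $U(1)_1\times U(1)_2$ is anomaly-free, and so is its subgroup generated by $P_1$ and $P_2$.
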